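\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}{\par\noindent$\bullet$~}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}

\title{Convex drawings and Schnyder woods of 3-connected planar graphs\\ in logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Tutte, every 3-connected plane graph can be drawn with straight edges and convex faces. A Schnyder wood of the graph gives such a drawing on a grid of linear side. We prove that a Schnyder wood, and the corresponding convex drawing, can be computed by a deterministic algorithm using logarithmic space. We first prove a general theorem: a randomized local procedure which shrinks planar maps by a constant factor can be iterated, and its effect undone, in deterministic logarithmic space. Then, we construct such a procedure for 3-connected plane graphs. The main difficulty is that 3-connectivity is not a local property when vertices and faces both have unbounded degree. We show that a linear number of edges can nevertheless be contracted or deleted on the basis of local information.
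\end{abstract}

\section{Introduction}
A \emph{convex drawing} of a plane graph is a crossing-free drawing with straight edges in which every face, including the outer one, is bounded by a convex polygon (flat angles are allowed). Tutte proved that every 3-connected plane graph has a convex drawing, and that one can be found by solving a linear system \cite{Tutte}. Convex drawings on a grid of linear side were obtained later by two methods. Kant \cite{Kant} and Chrobak and Kant \cite{CK} used canonical orderings. Di Battista, Tamassia and Vismara \cite{DTV} and Felsner \cite{Felsner1} extended to 3-connected plane graphs the \emph{woods} defined by Schnyder for triangulations \cite{Schnyder}. These grid drawings can be computed in linear time, and He and Kao gave a parallel algorithm running in polylogarithmic time \cite{HK}.

The space complexity of the problem is less well understood. Testing planarity and finding a combinatorial embedding can be done in logarithmic space, by the results of Allender and Mahajan \cite{AM} and Reingold \cite{Reingold}; see also \cite{DP}. Tewari and Vinodchandran \cite{TV} sought to compute a straight-line drawing in logarithmic space, and obtained a drawing with bends. Convexity is a stronger requirement. In order to draw a graph with straight edges one may begin by triangulating it, whereas in a convex drawing the faces must be handled as they are given. Tutte's system can be solved in space $O(\log^2 n)$ by parallel linear algebra \cite{BCP}, and we know of no earlier algorithm for convex drawings using less space. Our main result is the following.

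\begin{thm}\label{thm:main}
There is a deterministic algorithm using space $O(\log n)$ which, given a 3-connected plane graph $G$ with $n$ vertices and $f$ faces and three vertices of its outer face, outputs a Schnyder wood of $G$ and a convex drawing of $G$ with vertices in $\{0,\ldots,f-1\}^2$.
\end{thm}

The algorithm shrinks the graph in $O(\log n)$ rounds, solves the problem on the bounded graph that remains, and lifts the solution back. Hierarchies of this kind go back to Kirkpatrick \cite{Kirkpatrick}, and F\"urer, He, Kao and Raghavachari used contractions to draw planar graphs in parallel \cite{FHKR}. The intermediate graphs cannot be stored. As in Reingold's algorithm \cite{Reingold}, we recompute them on demand and spend a constant number of bits per round. This is not enough to compare the names of two vertices, or to walk around a vertex of large degree and come back. Two problems follow.

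First, names have to be replaced by hash values of constant length, and all the hash functions together must be described by $O(\log n)$ bits. We draw them along a walk in an expander, following Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. The usual analysis does not apply, because the pairs of vertices to be separated in a round depend on all the previous hash functions. We control this dependence with the planar separator theorem.

Second, the graph has to remain 3-connected. In a triangulation, the contractibility of an edge depends only on the neighbors of its ends. In general it may depend on whether two large faces touch each other far away, which the algorithm cannot find out. We therefore assume the worst about large faces and vertices, and prove that a linear number of reductions remain available. The argument is a robust version of Bixby's dichotomy between deletion and contraction \cite{Bixby}. We make no attempt to optimize the constants, which are very large.

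The paper has four more sections. In Section~\ref{sec:woods}, we recall the definition of Schnyder woods and express them in terms of quadrangulations. In Section~\ref{sec:schemes}, we prove the general theorem on local reductions. In Section~\ref{sec:contraction}, we study contractions of quadrangulations. In Section~\ref{sec:rule}, we turn these contractions into a local reduction and deduce Theorem~\ref{thm:main}.

\section{Schnyder woods and quadrangulations}\label{sec:woods}
\noindent\textbf{Maps.} A \emph{map} is a connected graph embedded in the sphere. Each edge gives two \emph{darts}, one leaving each of its ends. We denote by $\alpha(d)$ the dart opposite to $d$, and by $\sigma(d)$ the next dart in clockwise order around the origin of $d$. Maps are given to the algorithms by the permutations $\alpha$ and $\sigma$. A \emph{plane graph} is a map with a distinguished outer face. We write $N(v)$ for the set of neighbors of a vertex $v$. We use freely that logarithmic space computations can be composed, and that connectivity and spanning trees of undirected graphs are computable in logarithmic space \cite{Reingold}.

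\head{Schnyder woods.} Let $G$ be a 3-connected plane graph, and let $a_1,a_2,a_3$ be three vertices in clockwise order on its outer face. We attach to each $a_i$ a half-edge going to infinity. These half-edges cut the outer face in three parts. Indices are taken modulo 3.

\begin{Def}[\cite{Felsner1}]
A \emph{Schnyder labeling} is a labeling of the angles of $G$ by $1,2,3$ such that:
\begin{enumerate}
\item in clockwise order around each vertex and each bounded face, the labels form a non-empty interval of 1's, a non-empty interval of 2's and a non-empty interval of 3's;
\item the angles in the part of the outer face opposite to $a_i$ have label $i$.
\end{enumerate}
The corresponding \emph{Schnyder wood} gives color $i$ to the dart (or half-edge) leaving each vertex between the labels $i+1$ and $i-1$.
\end{Def}

\begin{thm}[\cite{DTV,Felsner1}]\label{thm:felsner}
The graph $G$ has a Schnyder labeling. In any Schnyder wood, the darts of color $i$ lead from each vertex $v$ to $a_i$. The three paths obtained meet only at $v$ and, with the half-edges, cut the plane in three regions. Let $v_i$ be the number of bounded faces in the region opposite to $a_i$. Then placing each vertex $v$ at $(v_1,v_2)$ gives a convex drawing of $G$.
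\end{thm}

\head{Quadrangulations.} The \emph{angular map} of $G$ has a black vertex for each vertex of $G$, a white vertex for each face, and an edge for each incidence between a vertex and a face. Its faces have degree 4 and correspond to the edges of $G$. Exchanging black and white amounts to replacing $G$ by its dual. A quadrangulation is \emph{irreducible} if it is simple, has minimum degree at least 3, and each of its 4-cycles bounds a face. It is classical that the irreducible quadrangulations are the angular maps of the 3-connected simple planar maps \cite{MS}. The cube is the angular map of $K_4$.

\begin{lemma}\label{lem:two}
In an irreducible quadrangulation, two distinct vertices have at most two common neighbors. In particular, they are opposite corners of at most one face.
\end{lemma}

\begin{proof}
Three common neighbors would give a copy of $K_{2,3}$ whose three regions are all faces, hence a vertex of degree 2. Two faces with the same pair of opposite corners would give either three common neighbors or a vertex of degree 2.
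\end{proof}

We call \emph{roots} of the angular map the vertices $a_1,a_2,a_3$ and the white vertex $o$ corresponding to the outer face. From now on, irreducible quadrangulations come with four roots: a white vertex $o$ and three of its neighbors. We set $\beta(o)=0$, $\beta(a_i)=2$, and $\beta(v)=3$ for the other vertices.

\begin{Def}
An \emph{assignment} of an irreducible quadrangulation gives each face to one of its four corners, in such a way that each vertex $v$ receives $\deg(v)-\beta(v)$ faces.
\end{Def}

Assignments are a reformulation of the orientations used by Felsner in \cite{Felsner2}. We include the proof of the part of this correspondence that we need.

\begin{prop}\label{prop:assignment}
Every irreducible quadrangulation has an assignment. From an assignment of the angular map of $G$, a Schnyder wood and a convex drawing of $G$ with vertices in $\{0,\ldots,f-1\}^2$ can be computed in logarithmic space.
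\end{prop}

\begin{proof}
Draw an arc from each angle of $G$ to the next one in clockwise order around its vertex. Draw also an arc along each side of each edge, clockwise around the face on that side. We obtain a plane graph $A$ whose bounded faces correspond to the vertices, edges and bounded faces of $G$, and are bounded by directed cycles. The four arcs around an edge of $G$ correspond to the four corners of a face of the angular map. Three more arcs cross the half-edges.

\step Given a Schnyder labeling, the label increases by 0 or 1 modulo 3 along each arc; call this the \emph{jump} of the arc. The four jumps around an edge add up to 0 or 3. If $G$ has $n$ vertices and $e$ edges, the total over all edges is $(3n-3)+3(f-1)=3e$. Hence each edge has exactly one arc with jump 0. These arcs define an assignment.

\step Given an assignment, give jump 0 to the arcs corresponding to the chosen corners and jump 1 to all other arcs. The jumps add up to 3 around each bounded face of $A$. Thus they are the differences of a labeling modulo 3, which is found by summing along a spanning tree of $A$. All the faces incident to $o$ are given to $o$, so the labels in the outer face change only across the half-edges. After adding a constant, we get a Schnyder labeling. The three paths from a vertex $v$ can be followed with one pointer. The region containing a given face is found by a connectivity test in the dual graph, so that the coordinates of Theorem~\ref{thm:felsner} can be computed by counting.
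\end{proof}

\section{Local reductions in logarithmic space}\label{sec:schemes}
\subsection{Reduction schemes}
A \emph{labeled map} is a map whose darts carry labels from a fixed finite set, and whose vertices have distinct \emph{names}. We denote by $|Q|$ the number of darts of $Q$. Let $\Gamma(Q)$ be the graph on the darts in which $d$ is joined to $\sigma(d)$ and $\alpha(d)$. This graph is planar and has maximum degree 3. Distances between darts are taken in $\Gamma(Q)$.

A \emph{tagging} is a function $\chi$ from names to $\{1,\ldots,M\}$. Fix a radius $r$. The \emph{view} of a dart $d$ is the table giving, for each word $w$ of length at most $r$ in $\sigma,\sigma^{-1},\alpha$, the label of the dart $w(d)$ and the tag of its origin. The view does not say whether two words lead to the same dart. We call $d$ \emph{spoiled} if two distinct vertices with the same tag are origins of darts at distance at most $r$ from $d$.

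\begin{Def}\label{def:scheme}
Let $\cC$ be a class of labeled maps. Suppose that each $Q\in\cC$ has a non-empty set of \emph{solutions}, which are functions from its darts to a fixed finite set and do not depend on the names. A \emph{reduction scheme} consists of a radius $r$ and finitely many \emph{rules}. For every $M$, a rule transforms $Q\in\cC$ and a tagging $\chi$ into a map $Q'\in\cC$, and lifts each solution of $Q'$ to a solution of $Q$. We require the following.
\begin{enumerate}
\item \emph{Size condition}: the darts of $Q'$ are darts of $Q$, with the same permutation $\alpha$, and $|Q'|\geq |Q|/3$.
\item \emph{Locality condition}: the view of $d$ determines whether $d$ is a dart of $Q'$. If so, it determines the label of $d$ in $Q'$, and words of length at most $r$ leading in $Q$ from $d$ to its two neighbors $\sigma^{\pm1}(d)$ in $Q'$, and to a dart whose origin in $Q$ has the name of the origin of $d$ in $Q'$.
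\item \emph{Lifting condition}: the value of the lifted solution at $d$ is determined by the view of $d$ and by the values of the solution of $Q'$ at those darts $w(d)$, $|w|\leq r$, which belong to $Q'$.
\item \emph{Progress condition}: there are constants $0<c\leq1$ and $c'\geq 0$, and for each $M$ a constant $0<\gamma\leq 1$, with the following property. For each $Q\in \cC$ there is a rule such that, for every tagging,
$$|Q|-|Q'|\geq\gamma\,(c|Q|-c'-X),$$
where $X$ is the number of spoiled darts.
\end{enumerate}
\end{Def}

\begin{thm}\label{thm:scheme}
If $\cC$ has a reduction scheme, then a solution of any $Q\in\cC$ can be computed deterministically in logarithmic space.
\end{thm}

We prove this theorem in the next two subsections. We first show that suitable taggings have a short description, and then explain how to navigate in the resulting maps.

\subsection{A short description of the taggings}
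Let $Q_0\in\cC$ have $n$ darts. We take the names to be distinct vectors of $\mathbb{F}_2^\ell$, with $\ell=\lceil\log_2 n\rceil$. Let $M=2^\mu$ with $\mu$ even, and let $\cY$ be the set of $\mu\times\ell$ matrices over $\mathbb{F}_2$. A matrix $y$ defines a tagging $\chi_y(x)=yx$. Two distinct names get the same tag for a fraction $1/M$ of the matrices.

We identify $\cY$ with $(\mathbb{Z}/q\mathbb{Z})^2$, where $q=2^{\mu\ell/2}$. The Margulis--Gabber--Galil graph on this set is 8-regular, its edges are given by fixed affine maps, and its non-trivial eigenvalues are at most $5\sqrt2$ in absolute value \cite[Theorem 8.2]{HLW}. By taking a fixed power we obtain, for any constant $\lambda>0$, a regular graph of constant degree on $\cY$ whose averaging operator $P$ has norm at most $\lambda$ on functions of mean zero.

A \emph{history} of length $L$ consists of a walk $Y_0,\ldots,Y_{L-1}$ in this graph and a sequence of $L$ rules. It defines maps $Q_0,\ldots,Q_L$, where $Q_{t+1}$ is obtained from $Q_t$ by the $t$-th rule with the tagging $\chi_{Y_t}$. A history is described by $O(\log n+L)$ bits, from which each $Y_t$ can be computed in logarithmic space.

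\begin{prop}\label{prop:history}
There are constants $M,\lambda,N^*$, depending only on the scheme, such that every $Q_0$ has a history of length $L=O(\log n)$ with $|Q_L|\leq N^*$.
\end{prop}

We consider the random walk $Y_0,Y_1,\ldots$ with $Y_0$ uniform, and apply to $Q_t$ the first rule given by the progress condition. Thus $Q_t$ is a function of $Y_0,\ldots,Y_{t-1}$. Let $b=3^{r+1}$, which bounds the number of darts in a ball of radius $r$. Fix $t$. For a pair $\tau$ of distinct names, let $m(\tau)$ be the number of darts $d$ of $Q_t$ such that both names occur in the ball of radius $r$ around $d$. Note that $\sum_\tau m(\tau)\leq b^2|Q_t|$.

Proposition~\ref{prop:history} relies on the following lemma. It says that most of the pairs tested at time $t$ belong to a moderately larger family which is known at time $t-s$. We write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:predict}
For every $0<\varepsilon<1$ there is a constant $C$, depending only on $\varepsilon$ and $r$, such that the following holds. For $1\leq s\leq t$, there is a function $v_s\geq0$ on pairs of names, determined by $s$ and $Q_{t-s}$, which always satisfies
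$$\sum_\tau v_s(\tau)\leq C^s|Q_t|\qquad\textrm{and}\qquad\sum_\tau\big(m(\tau)-v_s(\tau)\big)_+\leq\varepsilon2^{-s}|Q_t|.$$
\end{lemma}

\begin{proof}
For a dart $d$ of $Q_t$, let $S_0(d)$ be the ball of radius $r$ around $d$ in $\Gamma(Q_t)$. Let $S_{s+1}(d)$ be the union of the balls of radius $r$ in $\Gamma(Q_{t-s-1})$ around the darts of $S_s(d)$. The locality condition gives, by induction on $s$, that $S_s(d)$ is connected in $\Gamma(Q_{t-s})$, and that every name occurring in $S_0(d)$ occurs in $S_s(d)$. Also by induction, a given dart belongs to $S_s(d)$ for at most $b^{s+1}$ darts $d$.

By a theorem of Lipton and Tarjan \cite{LT}, there is an absolute constant $c_0$ such that, for $0<\delta<1$, every planar graph with $N$ vertices has a set of at most $\delta N$ vertices whose removal leaves components of size at most $c_0/\delta^2$. We choose such a set $Z$ for $\Gamma(Q_{t-s})$, with $\delta=\varepsilon6^{-s}b^{-s-3}$. We define $v_s(\tau)$ as $b^{s+1}$ times the number of pairs of darts which lie in the same component of $\Gamma(Q_{t-s})-Z$ and whose origins are the two names of $\tau$. Since $|Q_{t-s}|\leq3^s|Q_t|$, we have
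$$\sum_\tau v_s(\tau)\leq b^{s+1}3^s|Q_t|\,c_0/\delta^2\leq C^s|Q_t|$$
for a suitable $C$.

If $S_s(d)$ avoids $Z$, it lies in a single component. Hence the darts $d$ of this kind contribute at most $v_s(\tau)$ to $m(\tau)$. There are at most $b^{s+1}|Z|$ other darts, and each contributes at most $b^2$ to $\sum_\tau m(\tau)$. Their total contribution is at most $b^{s+3}\delta3^s|Q_t|=\varepsilon2^{-s}|Q_t|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:history}]
We take $\varepsilon=c/6$ and $M\geq b^2/\varepsilon$, then $C$ as in Lemma~\ref{lem:predict}, and finally $\lambda=\varepsilon/(2C)$. Let $X_t$ be the number of spoiled darts of $Q_t$ for the tagging $\chi_{Y_t}$.

\step We first prove that \emph{$\EE X_t\leq3\varepsilon\,\EE|Q_t|$}. Let $g_0^\tau$ be the indicator function of the matrices giving the same tag to the two names of $\tau$. Define inductively
$$g_{s+1}^\tau=|Pg_s^\tau-\mu_s^\tau|,\qquad\textrm{where $\mu_s^\tau$ is the mean of $g_s^\tau$.}$$
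Then $Pg_s^\tau\leq\mu_s^\tau+g_{s+1}^\tau$ pointwise. For the uniform probability on $\cY$ we have $\|g_{s+1}^\tau\|_2\leq\lambda\|g_s^\tau\|_2$. Hence $\mu_0^\tau=1/M$ and $\mu_s^\tau\leq\lambda^s$.

Put $v_0=m$ and $u_s=\min(v_s,\ldots,v_t)$ for $0\leq s\leq t$. Then $u_s\leq u_{s+1}$, and $u_s$ is a function of $Y_0,\ldots,Y_{t-s-1}$. Consider
$$A_s=\EE\sum_\tau u_s(\tau)\,g_s^\tau(Y_{t-s}).$$
For $s<t$, conditioning on $Y_0,\ldots,Y_{t-s-1}$ gives
$$A_s=\EE\sum_\tau u_s(\tau)\,(Pg_s^\tau)(Y_{t-s-1})\leq\EE\sum_\tau u_s(\tau)\mu_s^\tau+A_{s+1}.$$
Moreover $A_t=\sum_\tau u_t(\tau)\mu_t^\tau$, because $u_t$ is deterministic and $Y_0$ is uniform. Therefore,
$$A_0\leq\Big(\frac{b^2}{M}+\sum_{s\geq1}(\lambda C)^s\Big)\EE|Q_t|\leq2\varepsilon\,\EE|Q_t|.$$
Now $X_t\leq\sum_\tau m(\tau)g_0^\tau(Y_t)$ and $m-u_0\leq\sum_{s=1}^t(m-v_s)_+$. By Lemma~\ref{lem:predict}, this gives $\EE X_t\leq A_0+\varepsilon\,\EE|Q_t|$, and the claim follows.

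\step We now apply the progress condition. Since $3\varepsilon=c/2$, it gives
$$\EE|Q_{t+1}|-2c'/c\leq(1-\gamma c/2)\,\big(\EE|Q_t|-2c'/c\big).$$
Thus $\EE|Q_L|\leq N^*:=2c'/c+1$ for some $L=O(\log n)$ depending only on $n$. At least one walk satisfies $|Q_L|\leq N^*$.
\end{proof}

\subsection{Navigation and lifting}
\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
The constants are those of Proposition~\ref{prop:history}. There are finitely many views, so the rules are finite tables. Suppose that a history of length $L$ is written on the work tape.

\step We first show that \emph{views in $Q_t$ can be computed in logarithmic space}. We use a single global pointer to a dart. When it points to a dart $d$ of $Q_t$, three procedures of \emph{level} $t$ can be called:
\begin{itemize}
\item[-] $\mathrm{Move}_t$ replaces $d$ by $\sigma(d)$, $\sigma^{-1}(d)$ or $\alpha(d)$, taken in $Q_t$;
\item[-] $\mathrm{Label}_t$ returns the label of $d$ in $Q_t$;
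\item[-] $\mathrm{Tag}_t(j)$, for $j\geq t$, returns the tag under $\chi_{Y_j}$ of the origin of $d$ in $Q_t$.
\end{itemize}
The last two restore the pointer. At level 0, the procedures read the input and the history, using a common scratch space. A procedure of level $t+1$ begins by computing the view of $d$ in $Q_t$. For each word $w$, it performs the moves of $w$ at level $t$, calls $\mathrm{Label}_t$ and $\mathrm{Tag}_t(t)$, and performs the inverse moves. By the locality condition it can then return the new label, or perform the moves leading to the required neighbor, or go to a dart carrying the required name, call $\mathrm{Tag}_t(j)$ and come back.

At most one call of each level is pending at any time. Apart from its level and the index $j$, a pending call needs a constant number of bits, which we keep in the cell of an array indexed by the levels. The current level is kept in a global counter. The index $j$ need not be stored. Indeed, a call $\mathrm{Tag}_0(j)$ ends a chain of calls $\mathrm{Tag}_j(j),\ldots,\mathrm{Tag}_0(j)$, started by a computation of a view in $Q_j$, which uses the cell $j+1$. Thus $j+1$ is the lowest cell in which the computation of a view is in progress. The space used is $O(\log n+L)$.

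\step We now find a suitable history. By computing its views in $Q_0,Q_1,\ldots$ successively, we can decide whether a given dart belongs to $Q_L$. Hence we can compute $|Q_L|$. We try all the histories until $|Q_L|\leq N^*$. We then write down the map $Q_L$ and a solution of it, taken from a finite table.

\step Lastly, we lift this solution. To find the value of the solution of $Q_t$ at $d$, for $t<L$, we compute the view of $d$. For each word $w$ of length at most $r$, we move to $w(d)$, test whether this dart belongs to $Q_{t+1}$, compute recursively its value in $Q_{t+1}$ if it does, and move back. The lifting condition gives the value at $d$. This recursion uses a second array with a constant number of bits per level, and no navigation call is pending when it passes from one level to the next. The total space is $O(\log n)$.
\end{proof}

\section{Contractions of irreducible quadrangulations}\label{sec:contraction}
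In this section $Q$ is an irreducible quadrangulation. We show that it has many contractions which preserve irreducibility for a local reason, and that assignments can be lifted through them.

\subsection{Contraction of a diagonal}
A \emph{diagonal} is a pair $z_1z_2$ of opposite corners of a face $\varphi=(z_1,p,z_2,q)$. We call $z_1,z_2$ its \emph{ends} and $p,q$ its \emph{wings}. To \emph{contract} the diagonal, we delete the edges $z_2p$ and $z_2q$, merge $z_1$ and $z_2$ across $\varphi$ into a vertex $z$, and remove each wing which had degree 3. A \emph{link} of the diagonal is a path $z_1,a,m,b,z_2$ of $Q$ with
$$a,b\notin\{p,q\}\qquad\textrm{and}\qquad m\notin N(p)\cup N(q).$$

\begin{prop}\label{prop:valid}
If $Q$ is not the cube, contracting a diagonal without link gives an irreducible quadrangulation.
\end{prop}

\begin{proof}
By duality, we may assume that the ends are black. Then $Q$ is the angular map of a 3-connected graph $G$ with at least five vertices, and $e=z_1z_2$ is an edge of $G$ between the faces $p$ and $q$.

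\step We first prove that \emph{no set $S=\{z_1,z_2,m\}$ separates $G$}. Suppose the contrary. Each vertex of $S$ is adjacent to each component of $G-S$, so by planarity there are exactly two components. Let $K$ consist of a spanning tree of each component, and of one edge from each vertex of $S$ to each component. The map $K$ spans $G$ and has three faces, each incident to exactly two vertices of $S$. The edge $e$ lies in the face incident to $z_1$ and $z_2$, and so do $p$ and $q$. Hence $m$ is incident to neither $p$ nor $q$. In the face of $K$ incident to $z_1$ and $m$, no edge of $G$ joins the two components. This face therefore contains a face $a$ of $G$ incident to both $z_1$ and $m$. Similarly, the third face of $K$ contains a face $b$ incident to $z_2$ and $m$. We obtain a link, a contradiction.

\step It follows that every triangle of $G$ containing $e$ is a face. Thus the parallel edges of $G/e$ come exactly from the wings of degree 3, and the contraction gives the angular map of the simple graph underlying $G/e$. A separating set of at most two vertices in this graph would give either such a set in $G$, or a separating set $\{z_1,z_2,m\}$. Hence the graph is 3-connected.
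\end{proof}

\begin{prop}\label{prop:lift}
Let $Q'$ be an irreducible quadrangulation obtained by contracting $z_1z_2$, and suppose that neither the ends nor the removed wings are roots. Then an assignment of $Q'$ extends to an assignment of $Q$ by a fixed procedure which reads and modifies only the faces incident to $z_1$ or $z_2$.
\end{prop}

\begin{proof}
For a wing $s$ and $k=1,2$, let $\psi_s^k$ be the face other than $\varphi$ containing the edge $z_ks$. If $s$ has degree at least 4, then $\psi_s^1,\psi_s^2$ are faces of $Q'$, and we put $s^*=s$. If $s$ has degree 3, they are merged into one face of $Q'$, and we let $s^*$ be the third neighbor of $s$. In both cases $s^*$ is a corner of $\psi_s^1$ and $\psi_s^2$, and it must receive one more face in $Q$ than in $Q'$. A removed wing must receive no face. Let $y_s$ be the number of faces of $Q'$ coming from $\psi_s^1,\psi_s^2$ which are not given to $z$.

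There are $\deg(z_k)-3$ faces at $z_k$ other than $\varphi,\psi_p^k,\psi_q^k$. They keep their corner, with $z$ replaced by $z_k$. Let $x_k$ be the number of these faces which are not given to $z$. Then $z_k$ must receive exactly $x_k$ further faces. Since $\beta(z)=3$, we have
$$x_1+x_2=3-y_p-y_q.$$
We treat each wing $s$ as follows.
\begin{itemize}
\item[-] If $y_s=0$, we give one of $\psi_s^1,\psi_s^2$ to $s^*$, and the other to the end of the diagonal that it contains. We are free to choose this end.
\item[-] If $y_s=1$, one face of $Q'$ is given to a corner $w\neq z$. We give to $w$ the corresponding face among $\psi_s^1,\psi_s^2$ (one containing $w$, if they were merged), and we give the other to $s^*$.
\item[-] If $y_s=2$, then $s^*=s$. The two faces keep their corners, and we give $\varphi$ to $s$.
\end{itemize}
The last case occurs for at most one wing. If it does not occur, we are free to give $\varphi$ to either end. In all cases, the number of faces that can be given freely to $z_1$ or $z_2$ is $3-y_p-y_q$. We give $x_1$ of them to $z_1$ and the others to $z_2$.
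\end{proof}

\subsection{Free diagonals}
Let $D\geq8$ be a constant. A vertex is \emph{heavy} if it is a root or has degree greater than $D$, and \emph{light} otherwise. Consider a diagonal $z_1z_2$ with light ends and with wings $p,q$. A \emph{threat} is a pair of paths of one of the following forms, where $\{k,l\}=\{1,2\}$ and $a,b\notin\{p,q\}$:
\begin{itemize}
\item[-] $(z_k,a)$ and $(z_l,b)$, with $a$ and $b$ heavy;
\item[-] $(z_k,a)$ and $(z_l,b,m)$, with $a$ and $m$ heavy, $b$ light, and $m\notin N(p)\cup N(q)$.
\end{itemize}
Informally, a threat might be completed into a link in a part of the map that we cannot see. The two paths of a threat are disjoint by Lemma~\ref{lem:two}, and their heavy ends are at distance at most 5. A diagonal is \emph{free} if its ends are light, each wing is light or has degree greater than $D$, and it has neither a link nor a threat.

\begin{prop}\label{prop:free}
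There are constants $D$ and $c_1$ such that every irreducible quadrangulation with $F$ faces has at least $F/6-c_1$ free diagonals.
\end{prop}

The proof uses a counting lemma, close in spirit to the closure arguments of sparse graph theory \cite{Drange}. Given a set $B$ of vertices, an \emph{$R$-fan} from a vertex $v\notin B$ consists of three paths of length at most $R$ from $v$ to $B$, pairwise disjoint except at $v$.

\begin{lemma}\label{lem:fan}
For every $R\geq 1$ there is a constant $\kappa_R$ such that, in any planar graph and for any set $B$, at most $\kappa_R|B|$ vertices have an $R$-fan.
\end{lemma}

\begin{proof}
If $x$ vertices have a 1-fan, the bound on the number of edges of a bipartite planar graph gives $3x\leq2(x+|B|)$. So we can take $\kappa_1=2$. Let $R\geq2$, and let $B_1$ be the union of $B$ and of the vertices having a 1-fan. Then $|B_1|\leq3|B|$, and each vertex outside $B_1$ has at most two neighbors in $B$. Independently, each such vertex chooses uniformly either to stay, or to be contracted into one of these neighbors. We obtain a random planar graph containing $B_1$.

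Let $v\notin B_1$ have an $R$-fan, and stop each of its paths at its first vertex in $B_1$. A path which still has length $R$ ends in $B$. With probability at least $3^{-3R}$, the penultimate vertex of each such path is contracted into its end, and the other vertices of the fan outside $B_1$ stay. In this case $v$ has an $(R-1)$-fan to $B_1$ in the new graph. Taking expectations, we see that $\kappa_R=2+3^{3R+1}\kappa_{R-1}$ is suitable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $H$ be the set of heavy vertices, so that $|H|\leq4F/D+4$. Consider the graph on $H$ joining the pairs at distance at most 5 in $Q$. Choose a maximal forest of this graph, and a shortest path of $Q$ for each edge of the forest. Let $B$ consist of $H$ and of the vertices of these paths. Then $|B|\leq5|H|$, and \emph{any two heavy vertices at distance at most 5 are joined by a path of $Q$ inside $B$}.

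Let $Q^+$ be the planar graph obtained by inserting in each face $\varphi$ a vertex, also denoted by $\varphi$, adjacent to its four corners. A face is \emph{crowded} if it has a 3-fan to $B$ in $Q^+$. By Lemma~\ref{lem:fan}, at most $5\kappa_3|H|$ faces are crowded. A face $(z_1,p,z_2,q)$ is \emph{promising} if either its four corners are light, or it has a single heavy corner $p$ and the opposite corner $q$ has a heavy neighbor $x$.

\step We first prove that \emph{a promising face which is not crowded has a diagonal with light ends, no link and no threat}. Suppose the contrary, and let $\Omega$ be a link or a threat of $z_1z_2$. If $p$ is light, let $\Omega'$ be a link or a threat of $pq$. If $p$ is heavy, let $\Omega'$ be the pair of paths $(p)$ and $(q,x)$, which we treat as a threat.

Say that $z_1,z_2$ are black. The black vertices of $\Omega$ are $z_1$, $z_2$ and possibly a vertex outside $N(p)\cup N(q)$. The black vertices of $\Omega'$ lie in $N(p)\cup N(q)$ and differ from $z_1,z_2$. The same holds for white vertices with the roles exchanged. Hence $\Omega$ and $\Omega'$ are disjoint.

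If both are threats, they give four paths from $\varphi$ to $H$ of length at most 3, disjoint except at $\varphi$, so $\varphi$ is crowded. Otherwise one of them is a link. Together with $\varphi$, it forms a cycle $\Delta$ of length 6 in $Q^+$, which separates the two other corners of $\varphi$. The other one cannot be a link, since it avoids $\Delta$. So it is a threat, and its two heavy ends lie on opposite sides of $\Delta$. These ends are joined by a path of $Q$ inside $B$, hence $\Delta$ meets $B$. The two paths of the threat and an arc of $\Delta$ show that $\varphi$ is crowded. We reach a contradiction.

\step We now prove that \emph{there are many promising faces}. Let $\mathcal F_0$, $\mathcal F_1$ and $\mathcal F_2$ be the sets of faces with no heavy corner, one heavy corner, and at least two heavy corners. At most $2|H|$ edges join heavy vertices. By Lemma~\ref{lem:two} and planarity, at most $3|H|$ faces have two opposite heavy corners. Hence $|\mathcal F_2|\leq7|H|$.

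Let $\varphi=(z_1,p,z_2,q)\in\mathcal F_1$, with $p$ heavy, be neither promising nor crowded. For $k=1,2$, let $(z_k,q,x_k,y_k)$ be the other face containing the edge $z_kq$. The vertices $x_k$ are light, since $\varphi$ is not promising. We have $y_k\neq p$ because $\deg(z_k)\geq3$, and $y_1\neq y_2$ by Lemma~\ref{lem:two}. If $y_1$ and $y_2$ were both heavy, the paths through $p$, through $z_1,y_1$ and through $z_2,y_2$ would make $\varphi$ crowded. Thus $\varphi$ shares an edge with a face of $\mathcal F_0$. If $\Pi$ is the number of promising faces, we obtain
$$F\leq\Pi+5\kappa_3|H|+|\mathcal F_2|+4|\mathcal F_0|\leq5\Pi+(5\kappa_3+7)|H|.$$

\step It follows that at least $F/5-(6\kappa_3+2)|H|$ faces are promising and not crowded. For $D\geq120(6\kappa_3+2)$, this number is at least $F/6$ minus a constant. We discard the faces incident to a root of degree at most $D$; there are at most $4D$ of them. Each remaining face has a free diagonal.
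\end{proof}

\section{A reduction scheme for assignments}\label{sec:rule}
Let $\cC$ be the class of irreducible quadrangulations in which one dart leaving each vertex is \emph{marked}. The label of a dart records whether it is marked, whether its origin is black or white, and whether its origin is a root. The solutions are the assignments: the value at $d$ says whether the face between $d$ and $\sigma(d)$ is given to the origin of $d$. Solutions exist by Proposition~\ref{prop:assignment}.

\begin{thm}\label{thm:rule}
The class $\cC$ has a reduction scheme.
\end{thm}

The angular map of a plane graph, with the first dart of each vertex marked, is computable in logarithmic space. Hence Theorem~\ref{thm:rule}, Theorem~\ref{thm:scheme} and Proposition~\ref{prop:assignment} imply Theorem~\ref{thm:main}. We still have to define the rules and to check the conditions of Definition~\ref{def:scheme}.

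\head{The rules.} We fix $D$ as in Proposition~\ref{prop:free}. There is one rule for diagonals with black ends and one for diagonals with white ends. We describe the first; the second is obtained by exchanging the colors. A \emph{candidate} is a diagonal whose ends are black and light. Two distinct candidates \emph{interfere} if an end of the first and an end of the second are equal, or lie on a common face, or have a common light neighbor. The \emph{rank} of a candidate is the set of tags of its ends, and we fix a total order on ranks.

Let $z_1z_2$ be a candidate with wings $p,q$. A \emph{branch} from $z_k$ is a path $z_k,a,m$ such that $a$ is light, $a\notin\{p,q\}$ and $m\notin N(p)\cup N(q)$. The candidate is \emph{certified} if:
\begin{itemize}
\item[(1)] each wing is light or has degree greater than $D$, and there is no threat;
\item[(2)] no branch from $z_1$ ends with the same tag as a branch from $z_2$;
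\item[(3)] for $\{k,l\}=\{1,2\}$, if a branch from $z_k$ ends at a light vertex $m$, then no neighbor of $m$ has the tag of a heavy vertex of $N(z_l)\setminus\{p,q\}$;
\item[(4)] its ends have different tags, and no interfering candidate has the same rank.
\end{itemize}
A certified candidate is \emph{selected} if its rank is smaller than those of all the interfering certified candidates. In particular, selected candidates do not interfere.

The rule contracts all the selected candidates, taking for $z_1$ the end with the smaller tag. The merged vertex keeps the name of $z_1$, and we mark its first remaining dart in clockwise order from the contracted face. At any other vertex, the mark of a deleted dart passes to the next remaining dart.

\begin{lemma}\label{lem:certified}
There is a radius $r_0$, independent of $M$, such that the following holds for $r\geq r_0$. The view of a dart on the face of a diagonal determines whether this diagonal is selected. Every certified candidate is free. Conversely, a free candidate is certified if some dart of its face is not spoiled.
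\end{lemma}

\begin{proof}
\step A vertex has degree at most $D$ if and only if, turning $2D$ steps around it, we meet the mark twice within $D$ steps. So a view can recognize light vertices and list their darts in cyclic order.

Let $a\notin\{p,q\}$ be a light neighbor of $z_k$. By irreducibility, a neighbor $m$ of $a$ is adjacent to a wing $s$ if and only if $m=z_k$ or $(z_k,a,m,s)$ is a face. This can be read from the cyclic orders around $z_k$ and $a$. Hence the branches can be listed, and conditions (1), (2), (3) can be tested, within a bounded distance.

To list the interfering candidates, we first take the other candidates at $z_1$ and $z_2$. We then take the candidates at the following vertices: the corners opposite to $z_1$ or $z_2$ in their other faces, and the neighbors of the light neighbors of $z_1$ or $z_2$, omitting the edges which lead back to $z_1$ or $z_2$. By Lemma~\ref{lem:two}, the omitted edges are known from their positions, and the listed vertices differ from $z_1,z_2$. Thus the list may contain repetitions, but it never contains $z_1z_2$ itself. Consequently, condition (4) and the selection can also be tested within a bounded distance, which does not depend on $M$.

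\step Suppose that a certified candidate has a link $z_1,a,m,b,z_2$. If $a$ and $b$ are light, (2) fails. If both are heavy, there is a threat. If exactly one is heavy, then either $m$ is heavy and there is a threat, or $m$ is light and (3) fails. Hence the candidate is free.

\step For a free candidate, the vertices compared in (2) and (3) are distinct, since otherwise there would be a link. By Lemma~\ref{lem:two}, distinct candidates have distinct sets of ends. Thus (2), (3) and (4) hold as soon as the tagging is injective on the vertices that were examined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
\step We first prove that \emph{the rule produces an element of $\cC$}. We contract the selected candidates one at a time. Let $z_1z_2$ be the next one, and let $Q^*$ be the current map, which is irreducible by induction. The words light and heavy refer to $Q$.

The edges at $z_1$ and $z_2$ have not been modified, because selected candidates do not interfere. For the same reason, a light wing has kept its degree. At a heavy wing, the previous contractions have merged disjoint pairs of neighbors, so its degree is still greater than $D/2\geq4$. Thus the wings to be removed are those which have degree 3 in $Q$, and they are not roots. Moreover $Q^*$ is not the cube: every face of the cube has a root as a corner, and this root would be a heavy wing of degree 3.

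Suppose that $z_1,a,m,b,z_2$ is a link in $Q^*$. If $m$ is a merged vertex, then $a$ and $b$ are adjacent in $Q$ to ends of another selected candidate. They are therefore heavy, and give a threat in $Q$. If $m$ is not a merged vertex, the path exists in $Q$, and no edge between $m$ and a wing has been deleted. So it is a link in $Q$. Both cases contradict Lemma~\ref{lem:certified}. By Proposition~\ref{prop:valid}, the contraction preserves irreducibility. It also preserves the roots and the edges between them.

\step We check the \emph{size condition}. At least five faces are incident to the ends of a selected candidate, and these sets of faces are disjoint. Each contraction decreases the number of faces by at least one and at most three. Since $|Q|$ is four times the number of faces, we get $|Q'|\geq|Q|/3$.

\step We check the \emph{locality condition}. Each deleted edge is incident to an end or to a removed wing of a selected candidate. These vertices are light, so by Lemma~\ref{lem:certified} the deleted darts, and the new cyclic order around a merged vertex, are determined within a bounded distance.

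Around any other remaining vertex, no two consecutive darts are deleted. Indeed, around a white vertex, two such darts would lead to ends of two selected candidates lying on a common face. Around a black vertex $m$, they would lead to two removed wings $s,s'$ lying on a common face. The fourth corner of this face is an end of the candidate of $s$, and also of the candidate of $s'$, so these candidates coincide. Then $s$ and $s'$ have three common neighbors, contradicting Lemma~\ref{lem:two}. Hence the new cyclic orders and the new marks are determined within a bounded distance. Lastly, the only darts whose origin changes name are those of the ends $z_2$, and a dart of $z_1$ is within a bounded distance of them. All these distances are independent of $M$.

\step We check the \emph{lifting condition}. We apply Proposition~\ref{prop:lift} to the contractions in reverse order. These operations concern disjoint sets of faces, so the order is irrelevant, and each of them reads the assignment only around one merged vertex. The value at a dart is therefore determined within a bounded distance. We choose $r\geq r_0$ larger than all the distances mentioned above.

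\step It remains to check the \emph{progress condition}. By Proposition~\ref{prop:free}, one of the two rules has at least $F/12-c_1$ free candidates, where $F=|Q|/4$. These candidates lie in distinct faces. By Lemma~\ref{lem:certified}, at least $|Q|/48-c_1-X$ of them are certified. A certified candidate which is not selected interferes with a certified candidate of smaller rank. There are at most $M^2$ ranks, so each certified candidate is joined to a selected one by a chain of fewer than $M^2$ interferences. A candidate interferes with fewer than $K$ others, for a constant $K$ depending only on $D$. Hence
$$|Q|-|Q'|\geq K^{-M^2}\big(|Q|/48-c_1-X\big),$$
which is the required inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Deterministic simulation in LOGSPACE. In \emph{Proc. STOC}, 1987.
\bibitem{AM} E.~Allender and M.~Mahajan. The complexity of planarity testing. \emph{Inform. and Comput.}, 189, 2004.
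\bibitem{Bixby} R.~E. Bixby. A simple theorem on 3-connectivity. \emph{Linear Algebra Appl.}, 45, 1982.
\bibitem{BCP} A.~Borodin, S.~Cook and N.~Pippenger. Parallel computation for well-endowed rings and space-bounded probabilistic machines. \emph{Inform. and Control}, 58, 1983.
\bibitem{CK} M.~Chrobak and G.~Kant. Convex grid drawings of 3-connected planar graphs. \emph{Internat. J. Comput. Geom. Appl.}, 7, 1997.
\bibitem{DP} S.~Datta and G.~Prakriya. Planarity testing revisited. arXiv:1101.2637, 2011.
\bibitem{DTV} G.~Di Battista, R.~Tamassia and L.~Vismara. Output-sensitive reporting of disjoint paths. \emph{Algorithmica}, 23, 1999.
\bibitem{Drange} P.~G. Drange et al. Kernelization and sparseness: the case of Dominating Set. In \emph{Proc. STACS}, 2016.
\bibitem{Felsner1} S.~Felsner. Convex drawings of planar graphs and the order dimension of 3-polytopes. \emph{Order}, 18, 2001.
\bibitem{Felsner2} S.~Felsner. Lattice structures from planar graphs. \emph{Electron. J. Combin.}, 11, R15, 2004.
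\bibitem{FHKR} M.~F\"urer, X.~He, M.-Y. Kao and B.~Raghavachari. $O(n\log\log n)$-work parallel algorithms for straight-line grid embeddings of planar graphs. In \emph{Proc. SPAA}, 1992.
\bibitem{HK} X.~He and M.-Y. Kao. Parallel construction of canonical ordering and convex drawing of triconnected planar graphs. In \emph{Proc. ISAAC}, 1993.
\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43, 2006.
\bibitem{Kant} G.~Kant. Drawing planar graphs using the canonical ordering. \emph{Algorithmica}, 16, 1996.
\bibitem{Kirkpatrick} D.~Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM J. Comput.}, 12, 1983.
\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9, 1980.
\bibitem{MS} R.~C. Mullin and P.~J. Schellenberg. The enumeration of c-nets via quadrangulations. \emph{J. Combin. Theory}, 4, 1968.
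\bibitem{Reingold} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM}, 55, 2008.
\bibitem{Schnyder} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc. SODA}, 1990.
\bibitem{TV} R.~Tewari and N.~V. Vinodchandran. Green's theorem and isolation in planar graphs. \emph{Inform. and Comput.}, 215, 2012.
\bibitem{Tutte} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.}, 13, 1963.
\end{thebibliography}

\end{document}
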